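\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{condition}[theo]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\Ll}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\Dd}{\mathrm D}
\newcommand{\B}{\mathrm B}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\begin{document}

\vglue20pt
\centerline{\LARGE\bf The Statistical Equilibrium of Brownian}
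\medskip
\centerline{\LARGE\bf and Ornstein-Uhlenbeck Flows}
\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small
\noindent{\slshape\bfseries Summary.}
Van Bargen and Dimitroff found the dimension of the statistical equilibrium of an isotropic Ornstein-Uhlenbeck flow. They conjectured that its limit for vanishing drift is the dimension of the statistical equilibrium of the isotropic Brownian flow. We prove this conjecture, and isotropy turns out to be unnecessary. For every spatially homogeneous Brownian flow with a $C^4$ covariance that vanishes at infinity, with or without a linear inward drift, the equilibrium is trivial if the top Lyapunov exponent is negative or zero. Otherwise its pointwise dimension exists and equals the Lyapunov dimension. For isotropic flows we determine the mass of a typical ball of radius $r$, up to a power of $\log(1/r)$, in terms of an explicit Gaussian random walk. This gives a limit law, a law of the iterated logarithm and the critical Hausdorff gauge.
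\par}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

If a stochastic flow acts since the remote past on the invariant measure of its one-point motion, the result is a random measure, the \emph{statistical equilibrium}. It describes how passive particles cluster, and for compressible flows it is typically singular. We study its local structure for the following flows.

Let $d\ge2$. Let $F(t,x)$, $t\in\R$, $x\in\R^d$, be a continuous centered $\R^d$-valued Gaussian field with independent increments in time and
\[
\operatorname{cov}\big(F(t,x)-F(s,x),\,F(t,y)-F(s,y)\big)=(t-s)\,b(x-y),\qquad s\le t .
\]
The next condition is assumed throughout.

\begin{condition}\label{cond}
The tensor $b$ has bounded continuous derivatives up to order four and $b(0)=\Id$. The limit $b_\infty=\lim_{|x|\to\infty}b(x)$ exists, and $\Id-b_\infty$ is positive definite.
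\end{condition}

The second sentence holds if $b$ vanishes at infinity. It also holds for every non-constant \emph{isotropic} tensor, that is, one with $b(x)=O^Tb(Ox)O$ for all orthogonal $O$ (see \cite[Section 2]{BaH86}).

\begin{defi}
For $c\ge0$, the \emph{homogeneous flow with drift $c$} is the flow of diffeomorphisms solving the Kunita equation
\[
\phi_{s,t}(x)=x+\int_s^tF(\dd u,\phi_{s,u}(x))-c\int_s^t\phi_{s,u}(x)\,\dd u .
\]
If $b$ is isotropic, $\phi$ is an \emph{isotropic Brownian flow} (IBF) for $c=0$ and an \emph{isotropic Ornstein-Uhlenbeck flow} (IOUF) for $c>0$.
\end{defi}

Write $\mu$ for the statistical equilibrium and $\lambda_1$ for the top Lyapunov exponent. For an IBF with $\lambda_1>0$, Le Jan \cite{LeJ85} showed that $\mu$ is non-trivial, and singular unless the flow preserves volume. Darling and Le Jan \cite{DaL88} showed that $\mu=0$ if $\lambda_1<0$. These results, which are collected in \cite{DiS08}, do not cover $\lambda_1=0$. For an IOUF with $\lambda_1\le0$, the equilibrium is a Dirac measure by the work of Cranston, Gess and Scheutzow \cite{CGS16}. In the presence of molecular diffusion, Dunlap and Gu \cite{DuG22} constructed a stationary density for homogeneous fields.

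The dimension of statistical equilibria was studied by Le Jan \cite{LeJ86} and by Ledrappier and Young \cite{LeY88}. The latter proved that it equals the Lyapunov dimension for sufficiently non-degenerate random diffeomorphisms of a compact manifold. (The recent exact dimensionality theorem of Brown and Lee \cite{BrL26} for random walks on compact manifolds concerns the averaged measure instead.) Van Bargen and Dimitroff \cite[Section 3]{vBD08} applied \cite{LeY88} to IOUFs by compactifying $\R^d$. This requires an invariant probability measure, which an IBF does not have. They conjectured that the dimension for an IBF with $\lambda_1>0$ is the limit of the dimensions for the corresponding IOUFs as $c\to0$.

We obtain the following results.
\begin{enumerate}
\item For every homogeneous flow with $c\ge0$ and $\lambda_1>0$, the equilibrium is non-zero and its pointwise dimension is the Lyapunov dimension (Theorem~\ref{main}). The conjecture follows (Corollary~\ref{conj}).
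\item If $\lambda_1\le0$, the equilibrium is zero for $c=0$ and a Dirac measure for $c>0$ (Theorem~\ref{triv}). This includes the critical IBF.
\item For an IBF or an IOUF with $\lambda_1>0$ there is an explicit Gaussian random walk $a(n)$ in $\R^d$ such that, at $\mu$-typical points $x$,
\[
-\log\mu(\B(x,e^{-L}))=\min_{n\ge0}\sum_{i=1}^d\big(L+a_i(n)\big)^++O(\log L)
\]
(Theorem~\ref{fine}). The fluctuations around the dimension are therefore Gaussian, except when the dimension is an integer (Corollary~\ref{lil}).
\end{enumerate}
Laws of the iterated logarithm for the mass of small balls are classical in conformal settings \cite{Mak85,PUZ89}. Leplaideur and Saussol \cite{LeS09} proved a central limit theorem of this kind for non-conformal skew expanding maps.

Our proofs do not use the theorem of Ledrappier and Young, but the idea that a density bound for the two-point motion forces the dimension to be maximal goes back to their paper. We look at the flow from a moving particle, as in \cite[Section 4.4]{vBD08}, and we choose the particle according to $\mu$. This produces independent random maps even when $c=0$. The mass of a small ball is then compared with the volume of the set of points which accompany the particle for a given time and end up in that ball.

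Section 2 collects general facts. Section 3 proves the dimension formula, Section 4 refines it for isotropic flows, and Section 5 treats $\lambda_1\le0$.

\section{General facts on homogeneous flows}

Balls $\B(x,r)$ are closed. We write $fm$ for the image of a measure $m$ under a map $f$, and $m(g)$ for $\int g\,\dd m$. The letters $C$ and $\gamma$ denote positive constants which depend only on $b$, $c$ and $d$ and may change from line to line. Since $b_\infty$ is the atom at the origin of the spectral measure of $b$, the function $b^\circ=b-b_\infty$ is a covariance tensor. Fix $\gamma_0>0$ with $b^\circ(0)\ge\gamma_0\Id$.

\begin{propo}\label{facts}
Put $\psi_t(z)=\phi_{0,t}(x+z)-\phi_{0,t}(x)$ and $G_t=\Dd\psi_t(0)$.
\begin{enumerate}
\item[\textnormal{(a)}] The law of $(\psi_t)$ does not depend on $x$. The difference process $\psi_t(z)$ is a diffusion on $\R^d\setminus\{0\}$ with generator
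\[
\Ll=\sum_{i,j}q_{ij}(z)\partial_i\partial_j-c\,z\cdot\nabla,\qquad q(z)=\Id-\tfrac12\big(b(z)+b(z)^T\big)\ge\gamma\min(|z|^2,1)\,\Id .
\]
\item[\textnormal{(b)}] $\dd G=\dd\Xi\,G-cG\,\dd t$, where $\Xi$ is a matrix Brownian motion with $\langle\Xi_{ij},\Xi_{kl}\rangle_t=-t\,\partial_j\partial_lb_{ik}(0)$. If $\tilde G$ solves the same equation with $\Xi^T$ in place of $\Xi$ and $\tilde G_0=\Id$, then $G_1^T$ has the law of $\tilde G_1$.
\item[\textnormal{(c)}] The variable $\|G_1\|+\|G_1^{-1}\|+\sup_{0<|z|\le1}|z|^{-1/2}\|\Dd\psi_1(z)-G_1\|$ has moments of all orders.
\end{enumerate}
\end{propo}

\begin{proof}
\textbf{(a)} The flow $\phi_{0,t}(x+\cdot)-e^{-ct}x$ is driven by $F(\dd t,\cdot+e^{-ct}x)$, which has the law of $F$. It\^o's formula gives the generator. For a unit vector $\xi$, the number $(2\xi\cdot q(z)\xi)^{1/2}$ is the $L^2$ norm of $\xi\cdot(F(1,z)-F(0,z)-F(1,0)+F(0,0))$, so it is subadditive in $z$. Thus $q(z)\ge n^{-2}q(nz)$ for all integers $n\ge1$. Since $q(z)\to b^\circ(0)$ as $|z|\to\infty$, the lower bound follows.

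\textbf{(b)} Differentiate the flow equation \cite[Section 4.6]{Ku90} and put $\Xi_t=\int_0^t\Dd F(\dd s,\phi_{0,s}(x))$. For the second claim, transpose the Euler approximation of $G_1$. This transposes the independent, identically distributed factors and reverses their order.

\textbf{(c)} Both $G$ and $G^{-1}$ solve linear equations with constant coefficients. As $b\in C^4$, the inequalities of Burkholder and Gronwall give $\E\|\Dd\psi_1(z)-\Dd\psi_1(z')\|^p\le C_p|z-z'|^p$ for all $p\ge2$. Now apply Kolmogorov's continuity theorem.
\end{proof}

Let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents of $G$, repeated according to multiplicity. By (b), $\tilde G$ has the same exponents, and the drift lowers each exponent by $c$. The next lemma is the classical Furstenberg-Khasminskii construction (compare \cite{BaS88}).

\begin{lemma}\label{khas}
Let $\Ll_0$ be the generator of $G_t\xi$, or of $\tilde G_t\xi$, on $\R^d\setminus\{0\}$. Its diffusion matrix is at least $\gamma|z|^2\Id$, and the direction of the process is an elliptic diffusion on the sphere with smooth coefficients. There is a smooth function $\chi$ on the sphere such that $\ell(z)=\log|z|+\chi(z/|z|)$ satisfies $\Ll_0\ell=\lambda_1$. In the case of $G$, the operator $\Ll-\Ll_0$ is purely of second order, with coefficients $O(|z|^4)$.
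\end{lemma}

\begin{proof}
For $G$, the diffusion matrix is the quadratic part $q^0$ of the even $C^4$ function $q$ at the origin. For $\tilde G$ it is given by $\xi\cdot\tilde q^0(z)\xi=z\cdot q^0(\xi)z$. This proves ellipticity and the last claim. The function $\Ll_0\log|z|$ depends only on $z/|z|$, so the Fredholm alternative yields $\chi$ such that $\Ll_0\ell$ is constant. By the law of large numbers for martingales, this constant is the growth rate of every non-zero vector. Hence it equals $\lambda_1$.
\end{proof}

The one-point motion has the invariant measure $\nu=\Leb$ if $c=0$ and $\nu=\mathcal N(0,\frac1{2c}\Id)$ if $c>0$. For continuous $g\ge0$ with compact support, $t\mapsto(\phi_{s-t,s}\nu)(g)$ is a non-negative martingale. Hence the vague limits
\[
\mu_s=\lim_{t\to\infty}\phi_{s-t,s}\nu
\]
exist almost surely (see \cite{LeJ85} and \cite[Section 4.3]{Ku90}). The statistical equilibrium is $\mu=\mu_0$. The measure $\mu_s$ has the law of $\mu$, it is determined by the increments of $F$ before time $s$, and $\phi_{s,t}\mu_s=\mu_t$. If $c>0$, then $\E\mu=\nu$ and $\mu$ is a probability measure. If $c=0$, the joint law of $\phi$ and $(\mu_s)$ is invariant under spatial translations, so $\E\mu$ is a multiple of $\Leb$, possibly zero.

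Suppose that $\E\mu\ne0$, and let $w_*(x)=(1+|x|)^{-d-1}$. Put $w=1$ if $c>0$, and let $w$ be a constant multiple of $w_*$ if $c=0$, so that in both cases
\[
\Q(\dd\omega,\dd x)=w(x)\,\mu(\dd x)\,\P(\dd\omega)
\]
is a probability measure. A statement holds $\Q$-almost surely if and only if, almost surely, it holds for $\mu$-almost every $x$. We follow the point $x$ into the past and set
\[
X_n=\phi_{-n,0}^{-1}(x),\quad f_n(z)=\phi_{-n,-n+1}(X_n+z)-X_{n-1},\quad A_n=\Dd f_n(0),\quad M_n=\mu_{-n}(X_n+\cdot).
\]
Then $f_n(0)=0$ and $f_nM_n=M_{n-1}$. We abbreviate $f_{m,n}=f_{m+1}\circ\dots\circ f_n$, with $f_{n,n}$ the identity.

\begin{lemma}\label{palm}
Let $\Theta(y)$ be a non-negative measurable function of $(f_1,\dots,f_n,M_n)$, evaluated along the trajectory which is at $y$ at time $-n$. Then
\begin{equation}\label{eq:palm}
\E_\Q\,\Theta(X_n)=\E\int w(y)\,\Theta(y)\,\mu_{-n}(\dd y).
\end{equation}
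Under $\Q$, the maps $f_1,\dots,f_n$ are independent copies of $\psi_1$. They are independent of $M_n$, which has the law of $M_0$. The measure $\rho=\E_\Q M_0$ is invariant for the difference process.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:palm} is $\E\int w(\phi_{-n,0}(y))\Theta(y)\mu_{-n}(\dd y)$, so there is nothing to prove if $c>0$. Let $c=0$. Translation invariance gives, for each $v\in\R^d$,
\[
\E\int w(\phi_{-n,0}(y))\,w(y-v)\,\Theta(y)\,\mu_{-n}(\dd y)=\E\int w(\phi_{-n,0}(y)+v)\,w(y)\,\Theta(y)\,\mu_{-n}(\dd y).
\]
Integration over $v$ yields \eqref{eq:palm}. The flow on $[-n,0]$ is independent of $\mu_{-n}$. For fixed $y$, the maps $f_n,\dots,f_1$ are independent copies of $\psi_1$, by Proposition~\ref{facts}(a) and the independence of the increments. So \eqref{eq:palm} gives the claims about the laws. Since $M_0=f_1M_1$, the measure $\rho$ is invariant for the transition kernel at time $1$. The same argument works with any other time step.
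\end{proof}

\section{The dimension of the statistical equilibrium}

In this section we assume that $\lambda_1>0$.

\begin{defi}
Let $\Lambda$ be the piecewise linear concave function on $[0,d]$ with $\Lambda(j)=\lambda_1+\dots+\lambda_j$ for $j=0,\dots,d$. The \emph{Lyapunov dimension} is $\D=\max\{s\in[0,d]:\Lambda(s)\ge0\}$.
\end{defi}

If $\D<d$ and $k=\lfloor\D\rfloor$, this is the familiar expression $\D=k+\Lambda(k)/|\lambda_{k+1}|$.

\begin{theo}\label{main}
Let $\phi$ be a homogeneous flow with drift $c\ge0$ and $\lambda_1>0$. Then $\E\mu=\nu$. Almost surely $\mu\ne0$ and
\[
\lim_{r\to0}\frac{\log\mu(\B(x,r))}{\log r}=\D\qquad\text{for $\mu$-almost every }x .
\]
\end{theo}

In particular, $\D$ is the smallest Hausdorff dimension of a set of full $\mu$-measure (see \cite{You82}). We denote the latter by $\dim\mu$. For an isotropic tensor put $\beta_L=-\partial_1^2b_{11}(0)$ and $\beta_N=-\partial_2^2b_{11}(0)$. Both are positive, and by \cite{BaH86,LeJ85} and the shift by $c$,
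\begin{equation}\label{eq:exp}
\lambda_i=(d-i)\frac{\beta_N}2-i\frac{\beta_L}2-c .
\end{equation}

\begin{corollary}\label{conj}
Fix $b$, and let $\mu^{(c)}$ be the equilibrium of the flow with drift $c$. If the top exponent is positive for $c=0$, then
\[
\dim\mu^{(0)}=\lim_{c\downarrow0}\dim\mu^{(c)} .
\]
For every IBF or IOUF with $\lambda_1>0$,
\[
\dim\mu=\frac{k(k+1)}{2k+1-\tau},\qquad\text{where}\quad\tau=\frac{2(d\beta_N-2c)}{\beta_L+\beta_N}-1,\quad k=\lfloor\tau\rfloor .
\]
\end{corollary}

\begin{proof}
Let $\Lambda$ and $\D$ refer to $c=0$. For small $c$, the theorem gives $\dim\mu^{(c)}=\max\{s:\Lambda(s)\ge cs\}$. This tends to $\D$, because $\Lambda>0$ on $(0,\D)$. In the isotropic case, \eqref{eq:exp} gives $\Lambda(j)=\frac14(\beta_L+\beta_N)\,j(\tau-j)$ for integers $j$ and every $c\ge0$. Here $\tau\le d$, since $(d-1)\beta_N\le(d+1)\beta_L$ (see \cite{BaH86}). The formula follows.
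\end{proof}

The proof of the theorem rests on a density bound for $\rho$ and on a deterministic volume estimate.

\subsection{The two-point estimate}

\begin{propo}\label{twopoint}
We have $\E\mu=\nu$, and $\mu\ne0$ almost surely. There is $\kappa\in(0,1)$ such that $\rho$ has a density on $\B(0,1)$ which satisfies $\rho(z)\le C|z|^{\kappa-d}$.
\end{propo}

\begin{proof}
Let $u_0=\Leb$ if $c=0$ and $u_0=\mathcal N(0,\frac1c\Id)$ if $c>0$. Put $u_t=\E\,\psi_tu_0$ and $\mu^t=\phi_{-t,0}\nu$. Then
\begin{equation}\label{eq:ut}
u_t(g)=\E\iint w(x)\,g(y-x)\,\mu^t(\dd x)\,\mu^t(\dd y),
\end{equation}
where $w=1$ if $c>0$, and $w$ may be any probability density if $c=0$. We estimate the averages $\bar u=T^{-1}\int_0^Tu_t\,\dd t$ uniformly in $T\ge1$.

\step1 Take $\ell$ from Lemma~\ref{khas}, for $G$. For $0<\kappa<1$ and $0<|z|\le1$,
\[
\Ll e^{-\kappa\ell}\le(-\kappa\lambda_1+C\kappa^2+C|z|^2)\,e^{-\kappa\ell}.
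\]
Fix $\kappa$, and then $r_0<1/2$, so that the bracket is at most $-\gamma$ for $|z|\le r_0$. Let $V$ be $e^{-\kappa\ell}$ multiplied by a smooth cutoff which equals $1$ on $\B(0,1/2)$ and $0$ outside $\B(0,1)$. Then $\Ll V\le-\gamma V+C\mathbf 1_{\{r_0\le|z|\le1\}}$ and $u_0(V)<\infty$. It\^o's formula and Fatou's lemma give
\begin{equation}\label{eq:lyap}
\bar u(V)\le C+C\,\bar u(r_0\le|z|\le1).
\end{equation}
If $c>0$, the right side is bounded. The next two steps bound it for $c=0$.

\step2 Let $c=0$. The measure $\mu^t$ has a continuous stationary density $J$ with $\E J(0)=1$. A change of variables gives $\E J(0)^2=\E(\det G_t)^{-1}$, which is locally bounded in $t$. By \eqref{eq:ut}, $u_t$ has the bounded continuous density $U_t(z)=\E J(0)J(z)$. Since $U_t-1$ is positive definite, the spectral measure $\pi_t$ of $U_t$ satisfies $\pi_t\ge\delta_0$.

Let $\bar U$ be the density of $\bar u$. Let $\bar\pi$ and $\Pi$ be the spectral measures of $\bar U$ and of the positive definite matrix function $b^\circ\bar U$. The values of $\Pi$ are non-negative Hermitian matrices. For Schwartz functions $g$, Dynkin's formula gives
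\begin{equation}\label{eq:dynkin}
u_T(g)-u_0(g)=T\,\bar u(\Ll g).
\end{equation}
In Fourier variables this reads
\[
T^{-1}(\pi_T-\delta_0)(\dd k)=-\big(k\cdot b^\circ(0)k\big)\,\bar\pi(\dd k)+k\cdot\Pi(\dd k)k ,
\]
and it holds for all $T>0$. The right side has no atom at $0$. Hence $\pi_T(\{0\})=1$ for all $T$, and so $\bar\pi(\{0\})=1$. As the left side is non-negative, we obtain $\bar\pi\le\delta_0+\gamma_0^{-1}\tr\Pi$.

The function $g_R(z)=\exp(-|z|^2/2R^2)$ has a positive Fourier transform. Therefore $\bar u(g_R)\le CR^d+\gamma_0^{-1}\bar u(g_R\tr b^\circ)$. Choose $R_0\ge1$ such that $|\tr b^\circ|\le\gamma_0/2$ outside $\B(0,R_0)$, and let $\mathcal A=\{r_0\le|z|\le R_0\}$. Using also \eqref{eq:lyap}, we get
\begin{equation}\label{eq:gauss}
\bar u(g_R)\le CR^d+C\,\bar u(\B(0,R_0))\le CR^d+C\,\bar u(\mathcal A)\qquad\text{for all }R\ge1 .
\end{equation}

\step3 Still for $c=0$, we have $\Ll g_R=g_R\,(R^{-4}z\cdot qz-R^{-2}\tr q)$. By \eqref{eq:dynkin}, $\bar u(\Ll g_R)\ge-CR^d$. Hence, for $R\ge R_0$,
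\[
\gamma\,\bar u(\mathcal A)\le\bar u(g_R\tr q)\le CR^{d+2}+C\,\bar u\big(R^{-2}|z|^2g_R\big).
\]
We sum this over $R_j=2^jR_0$, $j=1,\dots,m$. Since $g_R=(g_{\sqrt2R})^2$ and $\sum_jR_j^{-2}|z|^2g_{\sqrt2R_j}\le C$, we have $\sum_jR_j^{-2}|z|^2g_{R_j}\le Cg_{2R_m}$. Thus \eqref{eq:gauss} yields
\[
\gamma m\,\bar u(\mathcal A)\le CR_m^{d+2}+C\,\bar u(\mathcal A),
\]
with constants independent of $m$. Taking $m$ large bounds $\bar u(\mathcal A)$. By \eqref{eq:lyap} and \eqref{eq:gauss}, $\bar u(V)$ and the $\bar u$-measure of each ball are then bounded uniformly in $T$.

For continuous $g\ge0$ with compact support, $\E\mu^t(g)^2$ is non-decreasing in $t$. By \eqref{eq:ut}, its time averages are bounded. So the martingale $\mu^t(g)$ is bounded in $L^2$, and $\E\mu=\Leb$. Finally, $\{\mu=0\}=\{\mu_{-n}=0\}$ for every $n$. This is therefore a tail event, and it has probability zero.

\step4 Let $c\ge0$. Fatou's lemma in \eqref{eq:ut} gives $\rho(g)\le\liminf_{T\to\infty}\bar u(g)$ for lower semicontinuous $g\ge0$. So $\rho$ is locally finite and $\rho(V)<\infty$, where $V(0)=\infty$. In particular, $\rho(\B(0,s))\le Cs^\kappa$ for $s\le2$. By Lemma~\ref{palm}, $\Ll^*\rho=0$ on $\R^d\setminus\{0\}$.

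We use the following regularity result. Suppose that an operator has a Lipschitz, uniformly elliptic diffusion matrix and a bounded drift. Then every locally finite non-negative measure solving the adjoint equation has a continuous density in $W^{1,2}_{\rm loc}$ \cite{BKR01}. This density satisfies Harnack's inequality, with a constant depending only on the domains and on the bounds for the coefficients \cite[Theorem 8.20]{GT83}.

After the substitution $z=sy$, our operator has the coefficients $s^{-2}q(sy)$ and $-cy$. These satisfy the hypotheses on $\{1/2<|y|<2\}$, uniformly in $s\le1$. Hence $\rho(z)\le C|z|^{-d}\rho(\B(0,2|z|))\le C|z|^{\kappa-d}$.
\end{proof}

\subsection{The volume estimate}

Fix an integer $n\ge0$ and numbers $L\ge0$ and $K\ge\max(n,8d)$. In this subsection $f_1,\dots,f_n$ are arbitrary $C^1$ maps of $\R^d$ which fix $0$. We suppose that $T_m=\Dd f_m(0)$ is lower triangular with diagonal entries $e^{a_i(m)-a_i(m-1)}$, where $a_i(0)=0$. We also assume:
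\begin{itemize}
\item[(A1)] $\|T_m\|\le K$, $\|T_m^{-1}\|\le K$, and $\|\Dd f_m(z)-T_m\|\le K|z|^{1/2}$ for $|z|\le1$.
\item[(A2)] $a_i(m')-a_i(m)\ge a_{i'}(m')-a_{i'}(m)-\log K$ for $i\le i'$ and $0\le m\le m'\le n$.
\item[(A3)] $a_i(m)\ge\min(-L,a_i(n))-\log K$ for all $i$ and $0\le m\le n$.
\end{itemize}
Define
\begin{equation}\label{eq:S}
\begin{gathered}
S_n(\delta)=\big\{z:\ |f_{m,n}(z)|\le\delta\text{ for }0\le m\le n,\ \ |f_{0,n}(z)|\le\delta e^{-L}\big\},\\
h_L(n)=\sum_{i=1}^d\big(L+a_i(n)\big)^+ .
\end{gathered}
\end{equation}

\begin{lemma}\label{volume}
There is $p=p(d)\ge6$ such that, for $0<\delta\le K^{-p}$,
\[
K^{-p}\delta^de^{-h_L(n)}\le\Leb S_n(\delta)\le K^p\delta^de^{-h_L(n)} .
\]
\end{lemma}

\begin{proof}
We reduce to a small perturbation of a diagonal system. Then we solve a boundary value problem by the Lyapunov-Perron method.

\step1 Put $\ve=K^{-2d-2}$, $\eta=\ve K^{-3}$ and $\Delta=\operatorname{diag}(1,\eta,\dots,\eta^{d-1})$. We take $p$ so large that $8\delta^{1/2}\le\eta^d$. Multiply $f_m(z)-T_mz$ by a cutoff which equals $1$ on $\B(0,\delta)$, vanishes outside $\B(0,2\delta)$, and has gradient at most $2/\delta$. This does not change $S_n(\delta)$, and afterwards $\|\Dd f_m-T_m\|\le8K\delta^{1/2}$ on all of $\R^d$.

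Let $U_m$ be the diagonal part of $T_m$. Then $\|U_m^{-1}\|\le K$ and $\|\Delta T_m\Delta^{-1}-U_m\|\le dK\eta$. In the coordinates $y=\Delta z$, the orbit $y_m=\Delta f_{m,n}(z)$ therefore satisfies
\begin{equation}\label{eq:orbit}
y_{m-1}=U_m\big(y_m+e_m(y_m)\big),\qquad e_m(0)=0,\quad\|\Dd e_m\|\le(d+1)K^2\eta\le\ve .
\end{equation}

Let $j$ be the largest index with $L+a_j(n)\ge0$, or $j=0$ if there is none. Put $\alpha=a_1(n)+\dots+a_j(n)$. By (A2), $L+a_i(n)\ge-\log K$ for $i\le j$, and so
\begin{equation}\label{eq:j}
h_L(n)-d\log K\le jL+\alpha\le h_L(n).
\end{equation}

\step2 Consider a product $P=U_1(\Id+E_1)\cdots U_n(\Id+E_n)$ with $\|E_m\|\le\ve$. We claim that its upper left $j\times j$ minor lies in $[\frac12e^\alpha,2e^\alpha]$. This minor is the first diagonal entry of the exterior power $\wedge^jP$.

Let $\hat U_m$ be $\wedge^jU_m$ divided by its first diagonal entry. By (A2), $\|\hat U_{m+1}\cdots\hat U_{m'}\|\le K^d$ for all $m\le m'$. Also $\wedge^j(\Id+E_m)=\Id+E_m'$ with $\|E'_m\|\le2d\ve$. Expand $e^{-\alpha}\wedge^jP$ in the $E'_m$. The term without any $E_m'$ has first diagonal entry $1$. The other terms have total norm at most
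\[
K^d\big((1+2d\ve K^d)^n-1\big)\le4dn\ve K^{2d}\le\tfrac12 .
\]
This proves the claim.

Let $\Phi(y_n)=(u,v)$, where $u$ consists of the first $j$ coordinates of $y_0$ and $v$ of the last $d-j$ coordinates of $y_n$. The derivative of $y_n\mapsto y_0$ is a product $P$ as above, so $\det\Dd\Phi\in[\frac12e^\alpha,2e^\alpha]$. Averaging $\Dd e_m$ along segments shows that two orbits satisfy $y_0-y'_0=P(y_n-y'_n)$ for some such $P$. Hence $\Phi(y_n)-\Phi(y'_n)=\hat P(y_n-y'_n)$, where $\hat P$ has the first $j$ rows of $P$ and the last $d-j$ rows of $\Id$. These matrices $\hat P$ lie in a compact set of invertible matrices. Thus $\Phi$ is injective and proper, and so it is a diffeomorphism of $\R^d$.

For $\delta'>0$ let $\mathcal R(\delta')=\{|u|_\infty\le\delta'e^{-L},\ |v|_\infty\le\delta'\}$. Then $\Leb\Phi^{-1}(\mathcal R(\delta'))$ is within a factor $2$ of $(2\delta')^de^{-jL-\alpha}$. Since $\Delta S_n(\delta)\subset\Phi^{-1}(\mathcal R(\delta))$, the upper bound follows from \eqref{eq:j}.

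\step3 For the lower bound it suffices to prove that $\Phi^{-1}(\mathcal R(\delta'))\subset\Delta S_n(\delta)$ for $\delta'=\eta^{d-1}K^{-3}\delta$. Let $\Phi(y_n)=(u,v)\in\mathcal R(\delta')$. By \eqref{eq:orbit}, the coordinates of the orbit satisfy
\begin{align*}
y_{m,i}&=e^{-a_i(m)}u_i-\sum_{l=1}^me^{a_i(l)-a_i(m)}e_{l,i}(y_l)&&(i\le j),\\
y_{m,i}&=e^{a_i(n)-a_i(m)}v_i+\sum_{l=m+1}^ne^{a_i(l)-a_i(m)}e_{l,i}(y_l)&&(i>j).
\end{align*}
Introduce the weight
\[
\zeta(m)=\max\big\{e^{-L-a_j(m)},\ e^{a_{j+1}(n)-a_{j+1}(m)}\big\},
\]
omitting the first entry if $j=0$ and the second if $j=d$. By (A2),
\[
e^{a_i(l)-a_i(m)}\zeta(l)\le K\zeta(m)\qquad\text{if $i\le j$ and $l\le m$, or if $i>j$ and $l\ge m$.}
\]
Moreover $|u_i|\le\delta'\zeta(0)$ and $|v_i|\le\delta'\zeta(n)$. Hence $Z=\max_m|y_m|/\zeta(m)$ satisfies $Z\le\sqrt d\,(K\delta'+nK\ve Z)$, which gives $Z\le K^2\delta'$. The choice of $j$ gives $\zeta(0)\le e^{-L}$, and together with (A3) it gives $\zeta(m)\le K$ for all $m$. Therefore $|\Delta^{-1}y_m|\le\delta$ for all $m$ and $|\Delta^{-1}y_0|\le\delta e^{-L}$, as required.
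\end{proof}

\subsection{Proof of the dimension formula}

We return to the random maps $f_n$ under $\Q$. Given an orthogonal matrix $O_0$, Gram-Schmidt orthogonalization determines orthogonal matrices $O_n$ such that $T_n=O_{n-1}^TA_nO_n$ is lower triangular with positive diagonal. Put $a_i(n)=\sum_{m\le n}\log(T_m)_{ii}$. Then
\begin{equation}\label{eq:a}
e^{a_1(n)+\dots+a_j(n)}=\text{the volume spanned by the first $j$ columns of }A_n^T\cdots A_1^TO_0 .
\end{equation}
We choose $O_0$, possibly at random, in such a way that almost surely
\begin{equation}\label{eq:lln}
a_i(n)/n\to\lambda_i\qquad\text{for all }i .
\end{equation}
This is possible by the multiplicative ergodic theorem \cite{Rue79}. Indeed, for $P_n=A_n^T\cdots A_1^T$ the matrices $(P_n^TP_n)^{1/2n}$ converge. Take as columns of $O_0$ the eigenvectors of the limit, ordered by decreasing eigenvalue, and apply the theorem to the exterior powers.

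Define $S_n(\delta)$ and $h_L(n)$ by \eqref{eq:S}. The frames only rotate $S_n(\delta)$, so its volume can be computed from the maps $O_{m-1}^Tf_m(O_m\,\cdot)$. Put
\[
H(L)=\min_{n\ge0}h_L(n),\qquad N=\Big\lceil\frac{2d^2}{\kappa\lambda_1}L\Big\rceil .
\]
By \eqref{eq:lln}, for large $L$ and all $n\ge N$,
\begin{equation}\label{eq:N}
h_L(n)\ge\lambda_1n/2\ge d^2L/\kappa,\qquad\text{whereas}\qquad H(L)\le h_L(0)=dL .
\end{equation}
In particular, the minimum is attained at some $n\le N$.

\begin{propo}\label{mass}
Let $K=K(L)\ge L^2$ be deterministic. Suppose that $\Q$-almost surely, for all large integers $L$, conditions \textnormal{(A2)} and \textnormal{(A3)} hold for all $n\le N$. Then $\Q$-almost surely, for all large integers $L$,
\[
\big|\log\mu\big(\B(x,K^{-p}e^{-L})\big)+H(L)\big|\le C\log K ,
\]
where $C$ does not depend on the function $K$.
\end{propo}

\begin{proof}
Put $\delta=K^{-p}$, $r=\delta e^{-L}$ and $S_n=S_n(\delta)$. By Proposition~\ref{facts}(c) and the Borel-Cantelli lemma, (A1) holds for all $m\le N$ once $L$ is large. Lemma~\ref{volume} then gives
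\begin{equation}\label{eq:vol}
K^{-C}e^{-h_L(n)}\le\Leb S_n(\delta/2)\le\Leb S_n\le K^Ce^{-h_L(n)},\qquad n\le N .
\end{equation}

\step1 We bound the mass from above. Let $z_0\in\B(0,r)$ and $z_m=f_{0,m}^{-1}(z_0)$. Let $n\le N$ be maximal such that $|z_m|\le\delta$ for all $m\le n$. Then $z_n\in S_n$. By (A1) and the contraction principle, $f_m(\B(0,\delta))\supset\B(0,\delta/2K)$ for $m\le N$. So if $n<N$, then $|z_n|>\delta/2K$. As $M_0=f_{0,n}M_n$, we obtain
\[
M_0(\B(0,r))\le\sum_{n<N}M_n\big(S_n\setminus\B(0,\delta/2K)\big)+M_N(S_N).
\]
The set $S_n$ depends only on $f_1,\dots,f_n$. By Lemma~\ref{palm} and Proposition~\ref{twopoint}, the conditional mean of the $n$-th term given these maps is
\[
\rho\big(S_n\setminus\B(0,\delta/2K)\big)\le C(2K/\delta)^d\Leb S_n\quad(n<N),\qquad\rho(S_N)\le C(\Leb S_N)^{\kappa/d}.
\]
The last bound holds because, among sets of given volume, a centered ball maximizes $\int|z|^{\kappa-d}\dd z$. Each term exceeds $L^3$ times its conditional mean with probability at most $L^{-3}$. By Borel-Cantelli, this happens for no $n\le N$ once $L$ is large. Now \eqref{eq:vol} and \eqref{eq:N} give $M_0(\B(0,r))\le K^Ce^{-H(L)}$.

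\step2 We bound the mass from below. Fix $n$, and let $\mathsf B(y,s)$ denote the closed balls of the metric
\[
\delta^{-1}\max\Big\{\max_{0\le m\le n}|\phi_{-n,-m}(y)-\phi_{-n,-m}(y')|,\ e^L|\phi_{-n,0}(y)-\phi_{-n,0}(y')|\Big\}.
\]
If $y\in\mathsf B(y',\frac12)$, then $w_*(y)\le Cw_*(y')$ and $\mathsf B(y',\frac12)\subset\mathsf B(y,1)$. By Fubini's theorem,
\[
\int w_*(y)\frac{\Leb\mathsf B(y,\frac12)}{\mu_{-n}(\mathsf B(y,1))}\,\mu_{-n}(\dd y)
\le C\int w_*(y')\int_{\mathsf B(y',1/2)}\frac{\mu_{-n}(\dd y)}{\mu_{-n}(\mathsf B(y',\frac12))}\,\dd y'\le C .
\]
At $y=X_n$, the quotient on the left equals $Y_n=\Leb S_n(\delta/2)/M_n(S_n)$. If $c=0$, then \eqref{eq:palm} gives $\E_\Q Y_n\le C$. If $c>0$, we get $\E_\Q[w_*(X_n)Y_n]\le C$, and $X_n$ has the Gaussian law $\nu$. In both cases the Cauchy-Schwarz inequality yields $\E_\Q Y_n^{1/2}\le C$.

By Borel-Cantelli, $Y_n\le L^6$ for all $n\le N$ once $L$ is large. Since $f_{0,n}(S_n)\subset\B(0,r)$, it follows that
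\[
M_0(\B(0,r))\ge M_n(S_n)\ge L^{-6}\Leb S_n(\delta/2)\ge K^{-C}e^{-h_L(n)} .
\]
Choose the $n$ which minimizes $h_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{twopoint}, only the limit remains to be proved. By \eqref{eq:lln}, $a_i(m)=\lambda_im+o(L)$ uniformly in $m\le N$. So for every fixed $\ve>0$, the hypothesis of Proposition~\ref{mass} holds with $K=\max(L^2,e^{\ve L})$. For (A3), distinguish the cases $\lambda_i\ge0$ and $\lambda_i<0$. Moreover,
\[
H(L)/L\to\min_{t\ge0}\varphi(t),\qquad\text{where}\quad\varphi(t)=\sum_{i=1}^d(1+\lambda_it)^+ .
\]
Let $k=\lfloor\D\rfloor$ and $v=(1,\dots,1,\D-k,0,\dots,0)\in[0,1]^d$, with $k$ leading ones. Then
\[
\varphi(t)\ge\sum_iv_i(1+\lambda_it)=\D+t\Lambda(\D)\ge\D .
\]
Equality holds at $t=0$ if $\D=d$, and at $t=1/|\lambda_{k+1}|$ otherwise. Thus $H(L)/L\to\D$.

Proposition~\ref{mass} now shows that, along the radii $r_L=e^{-(1+p\ve)L}$, all limit points of $\log\mu(\B(x,r))/\log r$ lie within $C\ve$ of $\D$. Since $\log r_{L+1}/\log r_L\to1$, the same is true as $r\to0$. Finally let $\ve\to0$ along a sequence.
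\end{proof}

\section{The case of isotropic flows}

Let $\phi$ be an IBF or an IOUF with $\lambda_1>0$, and define $a(n)=(a_1(n),\dots,a_d(n))$ by \eqref{eq:a} with $O_0=\Id$. The following computation is essentially that of \cite{BaH86,LeJ85,New86}. It shows in particular that \eqref{eq:lln} holds for this choice.

\begin{propo}\label{walk}
Under $\Q$, $a(n)$ is a random walk with Gaussian steps. The steps have mean $(\lambda_1,\dots,\lambda_d)$ and covariance
\[
\Gamma_{ik}=\frac{\beta_L+\beta_N}2\,\delta_{ik}+\frac{\beta_L-\beta_N}2 .
\]
\end{propo}

\begin{proof}
Isotropy gives
\[
\langle\Xi_{ij},\Xi_{kl}\rangle_t=t\Big[\beta_N\delta_{ik}\delta_{jl}+\frac{\beta_L-\beta_N}2(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk})\Big].
\]
So the law of $\Xi$ is invariant under transposition and under orthogonal conjugation. By Proposition~\ref{facts}(b), the sequence $(A_n^T\cdots A_1^T)_n$ has the law of $(G_n)_n$. Let $o_1,\dots,o_d$ be the Gram-Schmidt frame of the columns of $G_t$, and let $V_j$ be the volume spanned by the first $j$ columns. It\^o's formula gives
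\[
\dd\log V_j=\sum_{i\le j}o_i\cdot\dd\Xi\,o_i+\frac12\Big[j(d-j)\beta_N-j\beta_L-j(j-1)\frac{\beta_L-\beta_N}2\Big]\dd t-jc\,\dd t .
\]
By \eqref{eq:exp}, the drift equals $\lambda_1+\dots+\lambda_j$. The martingales $\int o_i\cdot\dd\Xi\,o_i$ have covariations $\Gamma_{ik}t$, so they form a Brownian motion.
\end{proof}

\begin{theo}\label{fine}
Let $\phi$ be an IBF or an IOUF with $\lambda_1>0$. Almost surely, for $\mu$-almost every $x$,
\[
-\log\mu(\B(x,e^{-L}))=\min_{n\ge0}\sum_{i=1}^d\big(L+a_i(n)\big)^++O(\log L)\qquad\text{as }L\to\infty .
\]
\end{theo}

\begin{proof}
A Gaussian random walk with positive drift ever falls $u$ below its starting point with probability at most $e^{-\gamma u}$, where $\gamma$ depends on the step distribution. Apply this to $a_i-a_{i'}$ for $i<i'$, and to $-a_i$ if $\lambda_i<0$, starting at each time $m\le N$. If $\lambda_i\ge0$, then $a_i(m)\ge-L$ for all $m\le N$ and large $L$, by \eqref{eq:lln}. So, by Borel-Cantelli, the hypothesis of Proposition~\ref{mass} holds with $K=L^{C'}$ for a sufficiently large constant $C'$.

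This gives the assertion for integers $L$, with the radius $e^{-L-pC'\log L}$ in place of $e^{-L}$. Since $H$ is $d$-Lipschitz and the mass of a ball is monotone in its radius, the theorem follows.
\end{proof}

We have $\D=d$ only if $c=0$ and $(d+1)\beta_L=(d-1)\beta_N$. This is the volume preserving IBF, for which $\mu=\Leb$. In all other cases write $\D=k+s$ with $k$ an integer and $0\le s<1$, and put
\[
\sigma^2=\frac{\beta_L+\beta_N}2(k+s^2)+\frac{\beta_L-\beta_N}2\D^2,\qquad
t_-=\frac1{|\lambda_{k+1}|},\qquad
t_+=\begin{cases}t_-&\text{if }s>0,\\ 1/|\lambda_k|&\text{if }s=0.\end{cases}
\]
Here $\sigma^2=v\cdot\Gamma v$, with $v$ as in the proof of Theorem~\ref{main}. It is positive, because the kernel of $\Gamma$ can only contain multiples of $(1,\dots,1)$.

\begin{corollary}\label{lil}
Let $\phi$ be an IOUF, or an IBF which does not preserve volume, with $\lambda_1>0$. Put $Y(L)=\log\mu(\B(x,e^{-L}))+\D L$.
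\begin{enumerate}
\item[\textnormal{(a)}] Under $\Q$, $Y(L)/\sqrt L$ converges in law to $\sigma\max_{t_-\le t\le t_+}B_t$, where $B$ is a standard Brownian motion. The limit is Gaussian if and only if $\D$ is not an integer.
\item[\textnormal{(b)}] Almost surely, for $\mu$-almost every $x$,
\[
\limsup_{L\to\infty}\frac{Y(L)}{\sqrt{2L\log\log L}}=\sigma\sqrt{t_+},\qquad
\liminf_{L\to\infty}\frac{Y(L)}{\sqrt{2L\log\log L}}=-\sigma\sqrt{t_-} .
\]
\item[\textnormal{(c)}] Let $\mathcal H^\theta$ be the Hausdorff measure with gauge
\[
r^{\D}\exp\Big(\theta\sqrt{2\log(1/r)\log\log\log(1/r)}\Big).
\]
Almost surely, $\mu\ll\mathcal H^\theta$ if $\theta>\sigma\sqrt{t_+}$, and $\mu$ is carried by an $\mathcal H^\theta$-null set if $\theta<\sigma\sqrt{t_+}$. In particular, $\mu$ is carried by a set of zero $\D$-dimensional Hausdorff measure.
\end{enumerate}
\end{corollary}

\begin{proof}
The walk $W(n)=-v\cdot a(n)$ is centered, with step variance $\sigma^2$. Interpolate it linearly. We claim that almost surely
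\begin{equation}\label{eq:approx}
H(L)=\D L-\max_{t_-\le t\le t_+}W(tL)+o(\sqrt L).
\end{equation}
By Gaussian tail bounds, $a_i(n)=\lambda_in+O(L^{0.6})$ for $n\le N$. Likewise, the increments of $a_i(n)-\lambda_in$ over subintervals of $[0,N]$ of length $O(L^{2/3})$ are $O(L^{0.4})$.

The convex piecewise linear function $\varphi$ attains its minimum exactly on $[t_-,t_+]$, and $h_L(n)=L\varphi(n/L)+O(L^{0.6})$. So for large $L$, every minimizer of $h_L$ lies within $L^{2/3}$ of $[t_-L,t_+L]$. Since
\[
h_L(n)\ge\sum_iv_i\big(L+a_i(n)\big)=\D L-W(n),
\]
this proves the lower bound in \eqref{eq:approx}.

For the upper bound, suppose first that $s=0$. Then $h_L(n)=\D L-W(n)$ whenever $t_-L+L^{2/3}\le n\le t_+L-L^{2/3}$, which suffices. If $s>0$, let $n$ be the first time with $L+a_{k+1}(n)\le0$. Then $|n-t_-L|\le L^{2/3}$ and $L+a_{k+1}(n)=O(L^{0.4})$. As the exponents are distinct, $L+a_i(n)$ is positive for $i\le k$ and negative for $i>k+1$. Hence $h_L(n)=\D L-W(n)+O(L^{0.4})$, and \eqref{eq:approx} is proved.

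By Theorem~\ref{fine}, $Y(L)=\max_{t_-\le t\le t_+}W(tL)+o(\sqrt L)$. The convergence in (a) follows from Donsker's theorem. If $t_-<t_+$, the limit is the sum of a Gaussian variable and an independent half-normal one, so it is not Gaussian.

By Strassen's theorem \cite{Str64}, the paths $t\mapsto W(tL)/(\sigma\sqrt{2L\log\log L})$ are relatively compact in $C[0,t_+]$ as $L\to\infty$. Their cluster set is $\{g:g(0)=0,\ \int(g')^2\le1\}$. On this set, $\max_{[t_-,t_+]}g$ has largest value $\sqrt{t_+}$ and smallest value $-\sqrt{t_-}$. This gives (b).

By (b), the upper density of $\mu$ with respect to the gauge in (c) is $0$ almost everywhere in the first case, and $\infty$ almost everywhere in the second. So (c) follows from the density theorem of Rogers and Taylor \cite{RoT61}.
\end{proof}

\section{The case of a non-positive Lyapunov exponent}

We drop isotropy again and show that the assumption $\lambda_1>0$ in Theorem~\ref{main} is necessary.

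\begin{theo}\label{triv}
Let $\phi$ be a homogeneous flow with $\lambda_1\le0$. Then almost surely $\mu=0$ if $c=0$, and $\mu$ is a Dirac measure if $c>0$.
\end{theo}

The proof uses the fact that small balls are very likely to be contracted, even when $\lambda_1=0$.

\begin{lemma}\label{contract}
Let $\lambda_1\le0$ and let $f_1,f_2,\dots$ be independent copies of $\psi_1$. For large integers $L$, with probability at least $1-C/L$, there is an $n$ such that $f_{0,n}(\B(0,e^{-L}))\subset\B(0,e^{-2L})$.
\end{lemma}

\begin{proof}
Put $N=L^4$, $K=L^{10}$ and $A_m=\Dd f_m(0)$. Let $\xi$ be an independent uniform unit vector, and let $s(m)=\log|A_m^T\cdots A_1^T\xi|$. By Proposition~\ref{facts}(b), the vectors $A_m^T\cdots A_1^T\xi$ have the joint law of the $\tilde G_m\xi$. We claim that each of the following holds with probability at least $1-C/L$:
\begin{enumerate}
\item[(i)] $\|A_m^{-1}\|\le K$ and $|f_m(z)-A_mz|\le K|z|^{3/2}$ for $m\le N$ and $|z|\le1$;
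\item[(ii)] $\|A_{m+1}\cdots A_{m'}\|\le Ke^{s(m')-s(m)}$ for $0\le m\le m'\le N$;
\item[(iii)] $s(n)\le-2L$ for some $n\le N$.
\end{enumerate}
Claim (i) follows from Proposition~\ref{facts}(c).

For (ii), let $\xi_m$ be the direction of $A_m^T\cdots A_1^T\xi$. By the ellipticity in Lemma~\ref{khas}, its density on the sphere is bounded uniformly in $m$. It is independent of $P=(A_{m+1}\cdots A_{m'})^T$. If $e$ is a top singular direction of $P$, then $|P\xi_m|\ge\|P\|\,|e\cdot\xi_m|$. So each of the inequalities in (ii) fails with probability at most $C/K$.

For (iii), take $\ell$ from Lemma~\ref{khas}, for $\tilde G$. The process $\ell(\tilde G_t\xi)-\lambda_1t$ is a continuous martingale which dominates $\log|\tilde G_t\xi|-C$. Its quadratic variation grows at a rate between $\gamma$ and $C$, because $z\cdot\nabla\ell=1$ and $|\nabla\ell|\le C/|z|$. It therefore reaches $-3L$ before time $N$, except with probability $CL/\sqrt N$. It oscillates by less than $L/2$ on each unit interval up to time $N$, except with probability $CNe^{-\gamma L^2}$. This proves (iii).

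Assume (i)--(iii), and let $n$ be the first time with $s(n)\le-2L$. Then $s(n)\le s(m)$ for $m\le n$. Let $|z_n|\le e^{-L}$ and $z_m=f_{m,n}(z_n)$. We have
\[
z_m=A_{m+1}\cdots A_nz_n+\sum_{l=m+1}^nA_{m+1}\cdots A_{l-1}\big(f_l(z_l)-A_lz_l\big),
\]
and $\|A_{m+1}\cdots A_{l-1}\|\le K^2e^{s(l)-s(m)}$. Downward induction on $m$ gives $|z_m|\le2Ke^{s(n)-s(m)-L}$, since $2NK^3(2Ke^{-L})^{1/2}\le1$ for large $L$. In particular, $|z_0|\le2Ke^{-3L}\le e^{-2L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triv}]
Suppose that $\E\mu\ne0$, so that $\Q$ is defined. Fix a large integer $L_0$ and put $r_j=\exp(-2^jL_0)$.

\step1 Given $J\ge1$, apply Lemma~\ref{contract} successively with $L=2^{J-1}L_0,\dots,2L_0,L_0$. Each application uses the maps $f_m$ which come after the first time at which the previous one succeeded. These are again independent copies of $\psi_1$. The total probability of failure is at most $2C/L_0\le1/2$. Hence
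\[
n_J=\inf\{n:f_{0,n}(\B(0,r_0))\subset\B(0,r_J)\}
\]
is finite with probability at least $1/2$.

\step2 By Lemma~\ref{palm}, the event $\{n_J=n\}$ is independent of $M_n$. Since $M_0=f_{0,n}M_n$, we get for every $y>0$
\[
\Q\big(M_0(\B(0,r_J)\setminus\{0\})>y\big)\ge\tfrac12\,\Q\big(M_0(\B(0,r_0)\setminus\{0\})>y\big).
\]
The left side tends to $0$ as $J\to\infty$, because $M_0$ is locally finite. Thus $\rho(\B(0,r_0)\setminus\{0\})=0$.

The difference process is elliptic on the connected set $\R^d\setminus\{0\}$. So from every starting point it lies in $\B(0,r_0)\setminus\{0\}$ at time $1$ with positive probability. As $\rho$ is invariant, $\rho(\R^d\setminus\{0\})=0$. This means that almost surely $\mu$ is either zero or concentrated at a single point.

If $c>0$, then $\mu$ is a probability measure, and hence a Dirac measure. If $c=0$, the law of the single point, on the event $\{\mu\ne0\}$, would be a finite non-zero translation invariant measure on $\R^d$. This is impossible, so $\E\mu=0$.
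\end{proof}

\end{document}
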